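\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\oo}{\omega}
\newcommand{\ee}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ttb}{{\tau\bar\tau}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textbf{STEP #1.}}

\title{\bf On the K\"ahler-Ricci flow with $E_1$ bounded from below:\\ the sharp rate of decay}
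\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The motivation}
Let $M$ be a Fano manifold of dimension $n$, and let $\oo(t)\in2\pi c_1(M)$ solve the K\"ahler-Ricci flow $\partial_t\oo=\oo-Ric(\oo)$. Chen, Li and Wang \cite{CLW} studied what a lower bound of the Chen-Tian functional $E_1$ says about this flow. They proved exponential convergence to a K\"ahler-Einstein metric under further hypotheses: $M$ is pre-stable, and the initial metric has $Ric>-1+\delta$, $|Rm|\le\Lambda$ and $E_1\le\inf E_1+\ee(\delta,\Lambda)$.

Much more is known now. A lower bound of $E_1$ is equivalent to a lower bound of the $K$-energy $E_0$ \cite{CLW}, to a lower bound of the Ding functional $D$ \cite{HLi}, and to K-semistability \cite{CLi}. Under this condition the scalar curvature $R$ tends to $n$ \cite{PSSW}, and the flow has a unique Gromov-Hausdorff limit $M_0$, which is a K\"ahler-Einstein $\mathbb Q$-Fano variety \cite{CW,CSW} (see also \cite{Bam}). If $M$ itself is K\"ahler-Einstein, the flow converges exponentially fast from any initial metric, by work of Perelman, Tian-Zhu \cite{TZ} and Collins-Sz\'ekelyhidi \cite{CoSz}.

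There remains the case where $M$ has no K\"ahler-Einstein metric. When $M_0$ is \emph{smooth}, Sun-Wang \cite{SW} proved polynomial convergence, and Lam \cite{Lam} recently described the potentials, up to bounded distance, by an expansion in iterated logarithms. However, $M_0$ can be singular. This happens for the K-semistable threefold of the family 2.26, since that family has no smooth K-polystable member \cite{ACC}. For singular $M_0$ we know of no earlier rate for the energy. The purpose of this paper is to determine the rate, with no assumption on $M_0$ or on the initial metric.

\subsection{The lower bound of $E_1$ and the rate of decay}
Let $h$ be the Ricci potential of $\oo(t)$, normalized by $\int_M(e^h-1)\oo^n=0$, and let $\phi(t)$ be the K\"ahler potential.

\begin{theo}\label{main}
Suppose that $E_1$ is bounded from below in $2\pi c_1(M)$. For any initial metric, exactly one of the following holds.
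\begin{enumerate}
\item[(a)] $M$ has a K\"ahler-Einstein metric, and the flow converges to one exponentially fast.
\item[(b)] $M$ has no K\"ahler-Einstein metric, and there is a constant $C$ such that for all $t\ge1$
$$\frac1{Ct}\le E_1(\oo(t))-\inf E_1\le\frac Ct .$$
The same two bounds hold for each of
$$E_0-\inf E_0,\quad D-\inf D,\quad \|h\|_{L^2},\quad\|h\|_{C^0},\quad \|Ric-\oo\|_{L^2},\quad\|R-n\|_{C^0}.$$
Moreover, $C^{-1}\log t\le\osc(\phi(t)-\phi(0))\le C\log t$ for large $t$.
\end{enumerate}
\end{theo}

Part (a) is the known result quoted above, and part (b) is new. It allows one to replace pre-stability and the curvature bounds by a single condition on the energy, which is also necessary.

\begin{cor}
Suppose that $E_1$ is bounded from below. The flow converges exponentially fast to a K\"ahler-Einstein metric if and only if
$$\liminf_{t\to\infty}\;t\,\big(E_1(\oo(t))-\inf E_1\big)=0.$$
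\end{cor}

\begin{rem}
The constant $C$ depends on $M$ and $\oo(0)$. We do not prove that $t(E_1-\inf E_1)$ has a limit, and we do not treat K-unstable manifolds. For smooth $M_0$, the description of the potentials in \cite{Lam} is finer than ours.
\end{rem}

\subsection{The relation between the energy and the Ricci potential}
The upper bounds in Theorem \ref{main} come from a \L ojasiewicz inequality.

\begin{theo}\label{loj}
Suppose that $E_1$ is bounded from below and $M$ has no K\"ahler-Einstein metric. Along the K\"ahler-Ricci flow,
$$D-\inf D\le C\|h\|_{L^2}.$$
\end{theo}

By Theorem \ref{main}, the power of $\|h\|_{L^2}$ cannot be raised. For linear actions of reductive groups, an inequality of this form can be found in \cite{BFG}.

\subsection{Main ideas of the proofs}
We have no Kuranishi theory for the singular metric on $M_0$. Instead we work on a slice of the Hilbert scheme at $M_0$, with the explicit function $\Psi(v)=-\log\int_{M_v}e^{-\psi_v}+\mathrm{const}$, where $\psi_v$ is the Fubini-Study weight of the variety $M_v$.

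\step1 We show that a group element of bounded size divides $\Psi$ by four (Theorem \ref{decay}). A H\"older bound on $\Psi$ does not give this, since $\Psi$ might stay almost constant for a long time. We compare the Hessian of $\Psi$ with an average of Hodge norms of cyclic covers, and obtain an expression for $\Psi$ without cancellation. The maximum principle on a slit disc then gives the decay.

\step2 We show that $\Psi(v)$ is comparable to the least Ding energy at bounded distance from $\psi_v$ (Theorem \ref{compare}). The tools are twisted K\"ahler-Einstein metrics and a form of Berndtsson's curvature formula in which an auxiliary K\"ahler metric can be chosen freely. Convexity of $D$ then gives both bounds.

\subsection{The organization}
Section 2 collects known results. Section 3 introduces $\Psi$, and Section 4 proves its decay. Theorems \ref{loj} and \ref{main} are proved in Sections 5 and 6.

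\section{Setup and known results}
From now on $E_1$, and hence $D$, is bounded from below, and $M$ has no K\"ahler-Einstein metric. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Notation and energy functionals}
We write Hermitian metrics on $-K_M$ as $e^{-\phi}$ and regard them as volume forms. Let $\cH$ be the set of smooth weights $\phi$ with $\oo_\phi=\pbp\phi>0$. Put
$$L(\phi)=-\log\int_Me^{-\phi},\qquad \mu_\phi=e^{L(\phi)-\phi},\qquad\nu_\phi=\frac{\oo_\phi^n}{\int_M\oo_\phi^n},$$
so that $\mu_\phi=e^h\nu_\phi$. Let $A$ be the Aubin-Yau functional, whose differential is $\nu_\phi$, and let
$$D=L-A,\qquad f=D-\inf D,\qquad I(\phi,\psi)=\int_M(\phi-\psi)(d\nu_\psi-d\nu_\phi).$$
We have $f>0$, as a minimizer would be K\"ahler-Einstein. An automorphism of $M$ changes $D$ by a constant, which is zero because $\inf D$ is finite. So $L$, $A$ and $f$ are well defined on any manifold isomorphic to $M$. The usual formula for $E_0$ and Pali's formula \cite{Pa} read
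\begin{equation}\label{energies}
E_0=D+\int_M(e^h-1-h)\,d\nu+\mathrm{const},\qquad E_1=2E_0+\frac1n\int_M|\nabla h|^2d\nu+\mathrm{const}.
\end{equation}

Let $w$ be the initial velocity of Chen's geodesic \cite{Ch} from $\phi$ to $\chi\in\cH$. Then $|w|\le\|\phi-\chi\|_{C^0}$, and the convexity of $D$ \cite{B2} gives
\begin{equation}\label{convex}
f(\phi)-f(\chi)\le-\int_Mw(e^h-1)\,d\nu_\phi\le\osc(\phi-\chi)\,\|e^h-1\|_{L^1(\nu_\phi)}.
\end{equation}
The Mabuchi distance $d$ satisfies $I\le Cd$ \cite{Da}. Along a smooth path $\phi(t)$ we have \cite{Ch}
\begin{equation}\label{firstvar}
\frac d{dt}\,\frac12d(\phi(t),\chi)^2=-\int_Mw\,\dot\phi\,d\nu_\phi .
\end{equation}

\subsection{The K\"ahler-Ricci flow}
We write the flow as $\dot\phi=-h$. By Perelman's estimates \cite{ST}, $h$, $|\nabla h|$ and $R$ are bounded. The Sobolev and Poincar\'e constants are uniform \cite{Ye,QZ}, so the Green functions are uniformly bounded from below (cf. \cite{Ru}). Green's formula at the times $t$ and $t'$ gives
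\begin{equation}\label{green}
\osc(\phi(t)-\phi(t'))\le I(\phi(t),\phi(t'))+C.
\end{equation}
Put $f(t)=f(\phi(t))$ and $H(t)=\int_Mh\,d\mu$. The next lemma is standard.

\begin{lem}\label{flow}
We have $-f'\asymp H\asymp\|h\|_{L^2}^2$, $\;tH(t)\le Cf(t/2)$, and $f(t)\to0$. For large $t$,
\begin{equation}\label{smoothing}
\big(\|h\|_{C^0}+\|\nabla h\|_{C^0}+\|R-n\|_{C^0}\big)(t)\le CH(t-3)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
The first claim holds because $h$ is bounded, $-f'=\int h(e^h-1)d\nu$ and $H=\int(he^h-e^h+1)d\nu$. We have $\partial_th=\Delta h+h-H$, and the weighted Poincar\'e inequality gives $H'=\int((h-H)^2-|\nabla h|^2)d\mu\le0$. Hence $tH(t)\le C(f(t/2)-f(t))\to0$.

Moser iteration gives $\|h(t)\|_{C^0}\le CH(t-1)^{1/2}$. By \cite[Lemma 1]{PSSW}, if $\|h(t)\|_{C^0}$ is small, then $|\nabla h|$ and $|R-n|$ at time $t+2$ are at most $C\|h(t)\|_{C^0}$. This proves (\ref{smoothing}). In particular $\|h\|_{C^0}=o(t^{-1/2})$ and $\osc(\phi(t)-\chi)=o(t^{1/2})$ for each fixed $\chi$. By (\ref{convex}), $\lim f(t)\le f(\chi)$ for all $\chi$.
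\end{proof}

Since $h\to0$, the limit soliton of the flow is Einstein. We use the convergence theory in the following form.

\begin{theo}[\cite{CW}, {\cite[Sections 2 and 3]{CSW}}]\label{HT}
There are an integer $k$, a K\"ahler-Einstein $\mathbb Q$-Fano variety $M_0\subset\PP^N$ embedded by the complete system $|-kK_{M_0}|$, and bases $\mathbf s(t)$ of $H^0(M,-kK_M)$ embedding $M$ in $\PP^N$, such that the Hilbert points of the images tend to $[M_0]$ and
$\osc\big(\phi(t)-\frac1k\log|\mathbf s(t)|^2\big)\le C$.
\end{theo}

The identity component $G$ of $Aut(M_0)$ is reductive, and the Futaki invariant of $M_0$ vanishes \cite{CDS,Ber}. Note that $M\not\cong M_0$.

\subsection{The slice}
We follow \cite{Do}. Embed $G$ in $GL(N+1)$ by its natural action on anticanonical sections, and choose coordinates in which a maximal compact subgroup $G_c$ is unitary. Write $\mathfrak{gl}(N+1)=\fg\oplus\CC\,\mathrm{Id}\oplus\fm$.

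The Hilbert point of a variety is the part of its ideal of a fixed large degree, viewed in Pl\"ucker space. The group $G$ acts linearly on an invariant affine chart with origin $[M_0]$. In this chart let $S$ be a $G$-invariant complement to the tangent space of the $GL(N+1)$-orbit, with a $G_c$-invariant Hermitian norm. The map $\fm\times S\ni(\zeta,v)\mapsto e^\zeta v$ is biholomorphic near the origin. Hence, for small $v\in S$ and all $\zeta\in\mathfrak{gl}(N+1)$, the velocity $\zeta\cdot v$ satisfies
\begin{equation}\label{transverse}
|\zeta_\fm|\le C\operatorname{dist}(\zeta\cdot v,S)\le C|\zeta\cdot v|.
\end{equation}
It follows that near $0$ the $G$-orbits are open in the semialgebraic set $S\cap GL(N+1)[M]$, so only finitely many of them meet a small ball.

After changing $\mathbf s(t)$ by matrices tending to the identity, we may assume that for large $t$ its Hilbert point $v_t$ lies in $S\setminus\{0\}$, and $v_t\to0$. For large $t$ it lies in one of finitely many $G$-orbits, each of which is visited at arbitrarily large times. \emph{We fix one such orbit $O$}, and write $M_v\cong M$ for the variety with Hilbert point $v\in O$. All constants below can be taken the same for these finitely many orbits.

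\subsection{Subanalytic functions}
``Subanalytic'' means globally subanalytic. We need three facts.

\smallskip\noindent
(S1) \emph{Preparation} (\cite{LR}, \cite[Theorem 2.4]{CM}). Given finitely many subanalytic functions of $(y,x)\in Y\times\RR$, there is a finite partition into subanalytic graphs and bands over subsets of $Y$, compatible with any given finite subanalytic partition, with the following property. On each band there is a subanalytic $\theta(y)\ne x$ such that each function is $a(y)|x-\theta(y)|^q$ times a function $\asymp1$, with $a$ subanalytic and $q\in\mathbb Q$.

\smallskip\noindent
(S2) \emph{Power rates} (\cite{CLR}, \cite[Theorem 1.3, Proposition 1.5]{CM}). Let $F(y,x)$ be subanalytic and integrable in $x\in\RR^d$ for each $y\in(0,1]$. If $\int F(y,x)dx$ has a finite limit as $y\to0$, it differs from the limit by $O(y^\kappa)$ for some $\kappa>0$.

\smallskip\noindent
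(S3) \emph{Rectilinearization}. Let $a_1,\dots,a_l$ be positive subanalytic functions on a bounded subanalytic set $U\subset S$. Then $U$ is a finite union of sets $\pi((0,1]^d)$, $d\ge0$, where $\pi$ is a bounded holomorphic map from the polydisc of radius $2$ to $S$, and each $a_i\circ\pi$ is comparable on $(0,1]^d$ to a Laurent monomial.

\smallskip
This form of (S3) follows from \cite[Theorem 0.1 and Section 4]{BiMi}. After a partition, the graph $\Gamma$ of $(a_i/(1+a_i))_i$ is locally closed. Let $\delta$ be the distance to $\bar\Gamma\setminus\Gamma$, or $1$ if that set is empty. Uniformize the closure of the graph of $\delta|_\Gamma$ by a compact analytic manifold, and discard the components where $\delta\equiv0$. Make $\delta$, $a_i/(1+a_i)$ and $1/(1+a_i)$ locally monomial, and take those faces of small coordinate orthants on which $\delta\neq0$.

\section{An energy functional on the slice}

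\subsection{The second variation of $L$}
Let $\phi(\tau)$ be a smooth family of weights, $\tau\in\CC$. Subscripts $\tau,\bar\tau$ denote derivatives. For a smooth $(1,0)$ vector field $W$ on $M$, let $\Theta_\phi(W)$ be the Levi form of $\phi$ on $\CC\times M$ evaluated on $\partial_\tau-W$, and put
$$q(W)=\sum_{i,j}\partial_{\bar j}W^i\;\overline{\partial_{\bar i}W^j}.$$
The function $q(W)$ involves no metric. For any K\"ahler metric $\alpha$ we have $q(W)\le|\db W|^2_\alpha$. Equality holds if $W$ is an $\alpha$-gradient, $W^i=\alpha^{i\bar j}u_{\bar j}$ with $u$ complex valued, because $u_{\bar i\bar j}$ is symmetric. The following is a variant of Berndtsson's formula \cite{B1}.

\begin{lem}\label{curv}
Let the divergence and the variance be taken with respect to $\mu=\mu_\phi$. For every $W$,
\begin{equation}\label{curvf}
L(\phi)_\ttb=\int_M\big(\Theta_\phi(W)+q(W)\big)\,d\mu-\Var(\phi_\tau+\dv W).
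\end{equation}
For every K\"ahler metric $\alpha$ there is an $\alpha$-gradient $W$ with $\phi_\tau+\dv W=L(\phi)_\tau$, and for it the variance vanishes.
\end{lem}
\begin{proof}
Differentiation gives $L_\ttb=\int\phi_\ttb\,d\mu-\Var(\phi_\tau)$. Since $\dv W=\partial_iW^i-W^i\phi_i$, integration by parts gives
$$\int W(\phi_{\bar\tau})\,d\mu=-\int\phi_{\bar\tau}\dv W\,d\mu,\qquad
\int|\dv W|^2d\mu=\int\big(\phi_{i\bar j}W^i\overline{W^j}+q(W)\big)d\mu .$$
Expanding the variance proves (\ref{curvf}). The operator $u\mapsto\dv\nabla^\alpha u$ is elliptic and self-adjoint in $L^2(\mu)$, and its kernel is the constants. This gives the last claim.
\end{proof}

\subsection{Uniform estimates for the Fubini-Study weights}
Give $\PP^N$ the metric $\frac1k\pbp\log|x|^2$, and let $\oo_v$ be its restriction to $M_v$. An isomorphism $\cO(1)|_{M_v}\cong-kK_{M_v}$ determines a weight $\psi_v$ with curvature $\oo_v$. Write $\mu_v,\nu_v$ for its two measures.

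\begin{lem}\label{uniform}
The isomorphisms can be chosen so that
\begin{equation}\label{equiv}
g^*\psi_{gv}=\psi_v+\frac1k\log\frac{|gx|^2}{|x|^2},\qquad g\in G,\ v\in O,
\end{equation}
and so that the following hold for some $r_0,\beta>0$ and all $v\in O$ with $|v|\le r_0$.
\begin{enumerate}
\item[(i)] $|A(\psi_v)|\le C$ and $f(\psi_v)\le C$.
\item[(ii)] $\sup u\le\int u\,d\nu_v+C$ for every $\oo_v$-plurisubharmonic function $u$.
\item[(iii)] Every ball of radius $\rho$ in $\PP^N$ has $\mu_v$-measure at most $C\rho^\beta$.
\item[(iv)] As $v\to0$, $L(\psi_v)$ has a finite limit $L_0$, and $\mu_v$ converges weakly to a measure with support $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be the normalization of $\bar O$. It is affine with a dense orbit, so it has only one closed orbit. Thus there is a single point over $0$, again called $0$, and it lies in every orbit closure. Suppose that $G$ acts trivially on the fibre at $0$ of a $G$-line bundle on $Z$. By reductivity there is an invariant section which is nonzero at $0$, and it then vanishes nowhere.

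All fibres of the universal family over $Z$ are normal and irreducible, since this is an open invariant condition which holds at $0$. On the relative smooth locus, $\cO(1)\otimes K^k_{\rm rel}$ is trivial on the generic fibre. So it is the pull-back of a Weil divisor class on $Z$, which is a $G$-line bundle by flat descent. By our choice of $G\subset GL(N+1)$, the action on the fibre at $0$ is trivial. An invariant section gives isomorphisms satisfying (\ref{equiv}), for which $e^{-\psi_v}$ converges smoothly on the regular part of $M_0$ as $v\to0$. In particular $L(\psi_v)\le C$ for small $v$.

(i) Up to a constant factor, $A(\psi_{gv})-A(\psi_v)$ is the change under $g$ of the logarithm of the Chow norm of the Chow form of $M_v$ \cite{SZ}. The group $G$ acts on the Chow form of $M_0$ through the Futaki character, hence trivially. So the Chow line bundle on $Z$ has an invariant nowhere vanishing section, and $A(\psi_v)$ is bounded near $0$.

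(ii) It is enough to bound $\int u_j\,d\nu_{v_j}$ when $v_j\to0$ and $\sup u_j=0$. Take a linear projection $\varpi$ to $\PP^n$ whose centre misses $M_0$. Then $\oo_v=\varpi^*\oo_{\PP^n}+\pbp b$ with $b$ uniformly bounded. The fibrewise maximum and the fibrewise mean of $u_j+b$ are $\oo_{\PP^n}$-plurisubharmonic. The maxima have bounded supremum, so they are bounded in $L^1$.

The part of $M_0$ lying over the complement of the branch locus is a connected manifold, and we can regard the $u_j$ as functions on its relatively compact subsets. No subsequence tends to $-\infty$ there, so the $u_j$ are bounded in $L^1_{loc}$. Thus the means are bounded in $L^1$ on some ball, and therefore on $\PP^n$. This gives $\int u_j\,\varpi^*\oo^n_{\PP^n}\ge-C$. By integration by parts, replacing $\varpi^*\oo_{\PP^n}$ by $\oo_{v_j}$ changes the integral by at most $C\sup|b|$.

(iii), (iv) Let $u$ be $\oo_v$-plurisubharmonic with $\sup u=0$. Put $u_a=\max(u,-a)$ for $a>0$, and $\delta=\frac1{2n}$. The measure $\nu_{\psi_v+\delta u_a}$ is $(1-\delta)^n\nu_v$ plus a positive measure of mass at most $n\delta$. By concavity of $A$ and (ii),
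$$A(\psi_v+\delta u_a)-A(\psi_v)\ge\delta\int u_a\,d\nu_{\psi_v+\delta u_a}\ge-C-n\delta^2a .$$
The inequality $f\ge0$ extends to bounded weights by approximation. With (i), it gives $\log\int e^{-\delta u_a}d\mu_v\le C+n\delta^2a$. Hence
$$\mu_v\{u\le-a\}\le Ce^{-a/4n}.$$
Apply this to the normalized logarithm of a unit linear form vanishing at the centre of a ball. The supremum of such a form on $M_v$ is at least $c$, as $M_0$ lies in no hyperplane, and (iii) follows. Apply it next to a polynomial which vanishes on the singular set of $M_0$ but not on $M_0$. This shows that no mass concentrates on the singular set, and (iv) follows.
\end{proof}

\subsection{The functional $\Psi$}
Define
$$\Psi(v)=L(\psi_v)-L_0,\qquad v\in O .$$
It is smooth and $G_c$-invariant. For $\xi\in\mathfrak{gl}(N+1)$, let $Q_v(\xi)$ be the value of $L_\ttb$ at $\tau=0$ for the family $\psi_v+\frac1k\log(|e^{\tau\xi}x|^2/|x|^2)$. This is a Hermitian form, and on $\fg$ it is the Levi form of $\Psi$. Regard $\xi$ as a vector field on $\PP^N$. For this family $\Theta(W)=|\xi-W|^2$, so Lemma \ref{curv} gives
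\begin{equation}\label{min}
Q_v(\xi)=\min_W\int_{M_v}\big(|\xi-W|^2+|\db W|^2\big)\,d\mu_v ,
\end{equation}
with Fubini-Study norms. Thus $\Psi$ is plurisubharmonic. Moreover, for $g$ in a compact subset of $G$,
\begin{equation}\label{Qcomp}
Q_{gv}(g\xi g^{-1})\asymp Q_v(\xi).
\end{equation}
After decreasing $r_0$, we also have
\begin{equation}\label{Qlow}
c|\xi\cdot v|^2\le Q_v(\xi)\le C|\xi|^2,\qquad|v|\le r_0.
\end{equation}
For the upper bound take $W=0$. For the lower bound, note that $\xi\cdot v$ is the map sending a polynomial $p$ in the ideal of $M_v$ to $\xi p$ modulo the ideal. On $M_v$ we have $|\xi p|\le C\|p\||\xi-W|$ for every tangent field $W$. By Lemma \ref{uniform}(iv), the $L^2(\mu_v)$ norm uniformly controls the quotient norm.

Fix $v_*\in O$. By the Hilbert-Mumford criterion there is a one-parameter subgroup $\la(e^\tau)=e^{\tau\eta}$ of $G$ with $\la(z)v_*\to0$ as $z\to0$. Let $P$ be its parabolic subgroup and $O_+=Pv_*$. Since $G=G_cP$, we may assume $\la(S^1)\subset G_c$, and we have $O=G_cO_+$. Points of $O_+$ have only positive $\la$-weights. For $v\in O_+$ and $s\ge0$ put
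$$v(s)=\la(e^{-s})v,\qquad F_v(s)=\Psi(v(s)).$$
Then $|v(s)|\le e^{-s}|v|$ and $|\eta\cdot v|\ge|v|$. Also $F_v''(s)=4Q_{v(s)}(\eta)>0$ and $F_v(\infty)=0$. Hence $F_v$ is decreasing and
\begin{equation}\label{Psiint}
\Psi(v)=\int_0^\infty sF_v''(s)\,ds>0 .
\end{equation}

\begin{lem}\label{harnack}
For $g$ in a compact subset of $G$, and all $v\in O$ and $\xi\in\fg$,
$$\Psi(gv)\le C\Psi(v),\qquad Q_v(\xi)\le C|\xi|^2\Psi(v).$$
In particular $\Psi$ is bounded on bounded sets, and $\Psi(v)\ge c|v|^2$ for $|v|\le r_0$.
\end{lem}
\begin{proof}
We may assume $v\in O_+$. The function $u(z)=\Psi(g\la(2)\la(z)v)$ is nonnegative, continuous and subharmonic on $\CC$, with $u(0)=0$. By (\ref{Qcomp}) its Laplacian is at most $C$ times that of $\Psi(\la(z)v)$. By Jensen's formula its mean on the unit circle is at most $C\Psi(v)$. Hence $\Psi(gv)=u(\frac12)\le C\Psi(v)$.

If $|\xi|=1$, the function $\Psi(e^{\tau\xi}v)$ lies between $0$ and $C\Psi(v)$ on the unit disc, and its Laplacian is at least $cQ_v(\xi)$. This gives the second inequality. The last claim follows from it and (\ref{Qlow}) with $\xi=\eta$.
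\end{proof}

\section{Some technical lemmas}

\subsection{Tame functions}
\begin{defi}
A continuous function $\Lambda>0$ on $\RR^l$ is tempered if $\Lambda(x+y)\le C(1+|y|)^C\Lambda(x)$ for all $x,y$. A function $F\ge0$ on a subanalytic set is tame if, on each piece of a finite subanalytic partition,
\begin{equation}\label{tame}
F\asymp\sum_ia_i\,\Lambda_i(\log b_1,\dots,\log b_l).
\end{equation}
Here the sum is finite and possibly empty, the $a_i,b_j$ are positive subanalytic functions, and the $\Lambda_i$ are tempered.
\end{defi}

Tameness is preserved by sums, products and composition with subanalytic maps. It is important that all terms in (\ref{tame}) are positive.

\begin{lem}\label{integrate}
If $F(y,x)$ is tame on $Y\times\RR^d$ and integrable in $x$ for each $y$, then $\int F(y,x)\,dx$ is tame.
\end{lem}
\begin{proof}
We show for $d=1$, without assuming integrability, that on each piece of a finite subanalytic partition of $Y$ the integral is either identically infinite or of the form (\ref{tame}). The lemma follows by Tonelli's theorem, since infinite intermediate integrals occur on null sets and may be replaced by $0$.

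By (S1), with $z=|x-\theta(y)|$, it suffices to treat
$$\int_{z_0(y)}^{z_1(y)}z^q\,\Lambda(\log b(y)+r\log z)\,\frac{dz}z,\qquad q\in\mathbb Q,\ r\in\mathbb Q^l,$$
where $0\le z_0<z_1\le\infty$ are subanalytic. Partition $Y$ according to whether $z_0=0$, whether $z_1=\infty$, and whether $z_1\le2z_0$. If $z_1\le2z_0$, the integral is comparable to $(z_1-z_0)z_0^{q-1}\Lambda(\log b+r\log z_0)$.

Let $z_1>2z_0$. For $q>0$ the integral is comparable to $z_1^q\Lambda(\log b+r\log z_1)$, or is infinite if $z_1=\infty$. The case $q<0$ is symmetric. For $q=0$ it is the integral of $\Lambda(\log b+r\,\cdot)$ over $(\log z_0,\log z_1)$, an interval of length at least $\log2$. If the finite endpoints move by at most $\rho$, the new interval is covered by $C(1+\rho)$ translates of the old one, by amounts at most $C(1+\rho)$. So the integral is identically infinite, or is a tempered function of $\log b$ and the finite endpoints. (To define this function on the whole space, replace $\log z_1$ by $\max(\log z_1,\log z_0+\log 2)$.)
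\end{proof}

\subsection{Estimate of $\Psi$ by Hodge norms}
\begin{prop}\label{Psitame}
$\Psi$ is tame on $U=\{v\in O_+:|v|<r_0\}$.
\end{prop}
\begin{proof}
Fix $\ell\ge2$ such that $m=k\ell>\max(4,4/\beta)$, with $\beta$ as in Lemma \ref{uniform}.

\step1 (Cyclic covers). For $\sigma\in H^0(M,-mK_M)$ put $J(\sigma)=\int_M|\sigma|^{-2/m}$. If $\sigma$ has a smooth divisor, the cyclic cover $\{y^m=\sigma\}\subset-K_M$ is a projective manifold, and $\Omega=1/y$ is a holomorphic $n$-form on it. We scale the Hodge norm so that $\|\Omega\|^2=J$. The form $\Omega$ vanishes only along the ramification divisor, to order $m-2$. So it spans the $(n,0)$ part of its eigenspace for the covering group.

For a holomorphic family $\sigma(\tau)$, the Gauss-Manin derivative $\nabla_\tau\Omega$ is therefore $(J_\tau/J)\Omega$ plus a primitive class of type $(n-1,1)$. The Hodge-Riemann relations give
\begin{equation}\label{hodge}
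(\log J)_\ttb\le0,\qquad \cN:=\|\nabla_\tau\Omega\|^2=\frac{2|J_\tau|^2}J-J_\ttb .
\end{equation}

We claim that $\cN$ is a tame function of $(\sigma,\sigma_\tau)$. Take a normal crossing compactification of the space of $\sigma$ with smooth divisor. Near a boundary point, pass to a finite cover on which the monodromy is unipotent, with boundary $z_1\cdots z_l=0$. The partial derivatives of $\Omega$ are algebraic sections of the de Rham bundle, so they are meromorphic sections of its canonical extension \cite{Del}.

We now use the norm estimates \cite[Theorem 5.21]{CKS}, \cite[Theorems 3.4.1, 3.4.2]{Ka}. On each region $|z_1|\le\dots\le|z_l|\ll1$, the canonical extension has a frame in which the Hodge metric is comparable to a diagonal metric whose entries are products of integer powers of the $|\log|z_j||$. Finitely many such regions, with all orderings, cover a neighbourhood of the boundary. The coefficients of $\nabla_\tau\Omega$ in these frames are subanalytic, and the claim follows. We put $\cN=0$ where the divisor is not smooth.

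\step2 (Averaging). Give the homogeneous polynomials $p$ of degree $\ell$ on $\CC^{N+1}$ the unitarily invariant Hermitian norm in which evaluation at a unit vector has norm one. Write $|p|$ for the function $|p(x)|/|x|^\ell$ on $\PP^N$. Let $dp$ be the invariant measure on the unit sphere for which $\int|p|^{-2/m}dp\equiv1$.

Identify $M$ with $M_{v_*}$, and choose a semialgebraic map $g:U\to P$ with $g(v)v_*=v$. Apply Step 1 to $\sigma(\tau)=p\circ e^{\tau\eta}g(v)|_M$. At $\tau=0$ we get a tame function $\cN(v,p)$. Write $v'=e^{\tau\eta}v$ and $L=L(\psi_{v'})$, and let $\operatorname{Re}\tau<0$. Then
$$J=e^{-L}\int_{M_{v'}}|p|^{-2/m}d\mu_{v'}\ge e^{-L},\qquad\int J\,dp=e^{-L}\asymp1 .$$
Let $W$ be the $\oo_{v'}$-gradient given by Lemma \ref{curv} for the family defining $Q_{v'}(\eta)$. When the divisor is smooth, integration by parts gives
\begin{equation}\label{Xi}
\Xi(p):=J_\tau+L_\tau J=e^{-L}\int_{M_{v'}}(\eta-W)\big(|p|^{-2/m}\big)\,d\mu_{v'} .
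\end{equation}
This is allowed since the gradient of $|p|^{-2/m}$ is at most $C|p|^{-1-2/m}$, which is integrable. Also $\int\Xi\,dp=0$.

We check that the formula for $\cN$ in (\ref{hodge}) holds in the sense of distributions in $\tau$, for almost every $p$. A point of multiplicity at least three imposes $\binom{n+2}2>n+1$ conditions on $p$. So for almost every $p$, all the divisors of $\sigma(\tau)$ have multiplicities at most two, and they are smooth outside a discrete set of $\tau$. By Weierstrass preparation $J$ is then locally bounded. Thus $-\log J$ extends across the discrete set as a locally bounded subharmonic function. Such a function lies in $W^{1,2}_{loc}$ and its Laplacian has no atoms, which is what we need.

Pair the formula with a nonnegative test function and integrate in $p$. By Tonelli's theorem, for almost every $\tau$,
\begin{equation}\label{average}
\int\cN(v',p)\,dp=e^{-L}\big(Q_{v'}(\eta)+|L_\tau|^2\big)+2\int\frac{|\Xi|^2}J\,dp .
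\end{equation}

\step3 (The last term). Put $b=1+2/m\in(1,2)$. For $x,x'\in\PP^N$ we have
\begin{equation}\label{kernel}
\int|p|^{-b}(x)\,|p|^{-b}(x')\,dp\le C\operatorname{dist}(x,x')^{-4/m}.
\end{equation}
Indeed, in suitable orthonormal coordinates the two evaluations are $z_1$ and $z_1\cos\theta+z_2\sin\theta$, with $\sin\theta\asymp\operatorname{dist}(x,x')$, and $(z_1,z_2)$ has a bounded density on the unit ball. For $\theta\le\pi/4$, integrate first in $z_1$ and use $\int_\CC|z|^{-b}|z+a|^{-b}=C|a|^{-4/m}$. For $\theta>\pi/4$, integrate first in $z_2$.

Since $4/m<\beta$, Lemma \ref{uniform}(iii) shows that $\int\operatorname{dist}(x,x')^{-4/m}d\mu_{v'}(x')\le C$. By (\ref{Xi}), (\ref{kernel}) and Schur's test,
$$\int|\Xi|^2dp\le C\int|\eta-W|^2d\mu_{v'}\le CQ_{v'}(\eta).$$
Both sides of (\ref{average}) depend only on $\operatorname{Re}\tau$. So for almost every $s>0$,
$$\int\cN(v(s),p)\,dp\asymp F_v''(s)+F_v'(s)^2 .$$

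\step4 (Integration along the orbit). By convexity $s|F_v'(s)|\le\Psi(v)$, so $\int_0^\infty sF_v'^2ds\le\Psi(v)^2\le C\Psi(v)$. With (\ref{Psiint}) this yields
$$\Psi(v)\asymp\int_0^1\!\!\int\cN(\la(r)v,p)\,\frac{\log(1/r)}r\,dp\,dr .$$
The integrand is tame, because $\log(1/r)\asymp(1-r)(1+|\log r|)$. Lemma \ref{integrate}, applied in semialgebraic charts of the sphere, finishes the proof.
\end{proof}

\subsection{Decay of $\Psi$ in a bounded time}
\begin{theo}\label{decay}
There are $T,r_1>0$ such that for all $v\in O_+$ with $|v|\le r_1$,
$$\Psi(v(T))\le\tfrac14\Psi(v)\qquad\text{and}\qquad Q_v(\eta)\ge c\,\Psi(v).$$
\end{theo}
\begin{proof}
Apply (S3) on each piece of $U$ to $|v|^2$ and to the functions $a_i,b_j$ in the expression (\ref{tame}) of $\Psi$. In each of the finitely many charts $\pi$,
$$|\pi(y)|^2\asymp y^{\mathbf e},\qquad\Psi(\pi(y))\asymp\sum_iy^{\mathbf q_i}\Lambda_i(\log y),\qquad y\in(0,1]^d,$$
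with integer exponents and tempered $\Lambda_i$. All $e_j\ge0$, since $\pi$ is bounded. Small $v$ occur only in charts with $\mathbf e\ne0$.

Let $e_j>0$, and let $y_j\to0$ with the other variables fixed. Then $\pi(y)\to0$. The function $e^{-L(\psi_v)}$ is an integral over $M$ of a semialgebraic density depending semialgebraically on $v$. So (S2) gives $\Psi(\pi(y))=O(y_j^\kappa)$. All terms of the sum are positive, hence $q_{ij}\ge1$ for every $i$. It follows that, uniformly in $y\in(0,1]^d$,
\begin{equation}\label{arc}
\Psi\big(\pi(y_1,\dots,\theta y_j,\dots,y_d)\big)\le C\theta^{1/2}\,\Psi(\pi(y)),\qquad0<\theta\le1 .
\end{equation}

Now let $v=\pi(y)$ be small, and let $y_j$ be the smallest of the coordinates with $e_j>0$. Then $y_j\le|v|^c$. Applying (\ref{arc}) at the point whose $j$-th coordinate is $1$, and using Lemma \ref{harnack}, we get for all small $v\in O_+$
\begin{equation}\label{holder}
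c|v|^2\le\Psi(v)\le C|v|^{c}.
\end{equation}

Consider the holomorphic disc $\gamma(z)=\pi(y_1,\dots,z,\dots,y_d)$, $|z|\le1$. We have $\gamma(y_j)=v$ and $|\gamma|\le C$. Since $O_+$ is a locally closed algebraic set containing $\gamma((0,1])$, it contains $\gamma(z)$ for all but finitely many $z$. By (\ref{arc}) there is a fixed $\theta\in(0,\frac12)$ such that
$$\Psi(\gamma(z))\le\tfrac14\Psi(v),\qquad z\in(0,\theta y_j].$$
By (\ref{holder}) there is $s_*\le C\log(1/|v|)$ such that
$$\Psi\big(\la(e^{-s_*})\gamma(z)\big)\le\tfrac14\Psi(v)\qquad\text{whenever }|z|\le1,\ \gamma(z)\in O_+.$$

Let $u$ be the harmonic function on the unit disc minus the slit $[0,\theta y_j]$ which equals $0$ on the slit and $s_*$ on the circle. Locally $u$ is the real part of a holomorphic function, and $\Psi$ is plurisubharmonic and $\la(S^1)$-invariant. Therefore
$$z\longmapsto\Psi\big(\la(e^{-u(z)})\gamma(z)\big)$$
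is subharmonic away from finitely many points. It is bounded, and it is at most $\frac14\Psi(v)$ at all but finitely many boundary points. The maximum principle at $z=y_j$ gives $F_v(u(y_j))\le\frac14\Psi(v)$.

It remains to bound $u(y_j)$. Let $\mathcal G$ be the Green function of $\CC\setminus[0,\theta y_j]$ with pole at infinity. By scaling, $\mathcal G(y_j)$ depends only on $\theta$. On the unit circle, $\mathcal G(z)\ge\log|2z/(\theta y_j)-1|\ge\log(1/y_j)$. Hence
$$u(y_j)\le\frac{s_*\,\mathcal G(y_j)}{\log(1/y_j)}\le\frac{C\log(1/|v|)}{c\log(1/|v|)}=:T .$$
As $F_v$ is decreasing, the first inequality is proved. The second follows from it and (\ref{Qcomp}), since
$$\tfrac12\Psi(v)\le F_v(0)-2F_v(T)+F_v(2T)\le T^2\sup_{[0,2T]}F_v''\le CQ_v(\eta).\qedhere$$
\end{proof}

\subsection{Estimate of almost holomorphic vector fields}
\begin{lem}\label{vector}
For small $v\in O_+$ and every smooth $(1,0)$ vector field $W$ on $M_v$,
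$$\Psi(v)\le C\int_{M_v}\big(|\db W|^2+\Psi(v)\,|\eta-W|^2\big)\,d\mu_v .$$
\end{lem}
\begin{proof}
Let $\|\cdot\|$ be the $L^2(\mu_v)$ norm and $a=\|\db W\|$. The bundle $T\PP^N$ is Nakano semipositive, so $T\PP^N|_{M_v}\otimes K_{M_v}^{-1}$ has Nakano curvature at least $\oo_v\otimes\mathrm{Id}$. By the $L^2$ estimate for $\db$ \cite[Chapters VII, VIII]{Dem}, there is a holomorphic section $\zeta$ of $T\PP^N|_{M_v}$ with $\|\zeta-W\|\le Ca$. The manifold $M_v$ is linearly normal and $H^1(M_v,\cO)=0$. So by the Euler sequence $\zeta$ comes from $\fg\oplus\fm$.

By (\ref{min}), $Q_v(\zeta)\le Ca^2$. By (\ref{transverse}) and (\ref{Qlow}), $|\zeta_\fm|\le Ca$, and hence $Q_v(\zeta_\fg)\le Ca^2$. Since $\fg$ acts faithfully on $M_0$, Lemma \ref{uniform}(iv) gives
$$|\eta-\zeta_\fg|\le C\|\eta-\zeta_\fg\|\le C(\|\eta-W\|+a).$$
Now Theorem \ref{decay} and Lemma \ref{harnack} give
$$c\Psi(v)\le Q_v(\eta)\le2Q_v(\zeta_\fg)+2Q_v(\eta-\zeta_\fg)\le Ca^2+C\Psi(v)\|\eta-W\|^2.\qedhere$$
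\end{proof}

\section{Proof of Theorem \ref{loj}}
We first compare $\Psi$ with the Ding energy.

\begin{theo}\label{compare}
There are $r_2,C>0$, and for each $B$ a constant $c_B>0$, such that for all $v\in O$ with $|v|\le r_2$:
\begin{enumerate}
\item[(a)] there is $\chi\in\cH(M_v)$ with $\osc(\chi-\psi_v)\le C$ and $f(\chi)\le C\Psi(v)$;
\item[(b)] every $\phi'\in\cH(M_v)$ with $\osc(\phi'-\psi_v)\le B$ satisfies $f(\phi')\ge c_B\Psi(v)$.
\end{enumerate}
\end{theo}
\begin{proof}
By $G_c$-invariance it is enough to prove (a) and (b) for $v\in O_+$.

\step1 (The twisted functional). For $0<\ee\le\frac12$ and $v\in O$ with $|v|\le r_0$, put
$$\Phi_\ee(v)=\min_{\phi\in\cH(M_v)}\Big(L\big((1-\ee)\phi+\ee\psi_v\big)-(1-\ee)A(\phi)\Big)-\inf D .$$
Write $\chi=(1-\ee)\phi+\ee\psi_v$. The critical point equation is $\nu_\phi=\mu_\chi$, that is,
$$Ric(\oo_\phi)=(1-\ee)\oo_\phi+\ee\,\oo_v .$$
Since $E_0$ is bounded from below, this has a solution, unique up to a constant, with invertible linearization \cite{BaMa}. The solution thus depends smoothly on $v$, and it is the minimizer by convexity \cite{B2}. From now on $\phi$ and $\chi$ refer to this solution.

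Using any $\phi'\in\cH(M_v)$ as a competitor, we get
\begin{equation}\label{Phiup}
\Phi_\ee(v)-\ee A(\psi_v)\le f(\phi')+\ee\osc(\phi'-\psi_v).
\end{equation}
In the other direction,
\begin{equation}\label{Philow}
\begin{split}
\Phi_\ee(v)-\ee A(\psi_v)&=f(\chi)+A(\chi)-(1-\ee)A(\phi)-\ee A(\psi_v)\\
&\ge f(\chi)+c\,\ee\, I(\phi,\psi_v).
\end{split}
\end{equation}
To see the inequality, let $a(\theta)=A(\psi_v+\theta(\phi-\psi_v))$. Then $-a''$ is a polynomial of degree less than $n$, nonnegative on $[0,1]$, with integral $I(\phi,\psi_v)$. The three terms with $A$ add up to at least $\ee\int_0^{1/2}\theta(-a'')d\theta\ge c\ee I$.

As $Ric(\oo_\phi)\ge\frac12\oo_\phi$, the Green function of $\oo_\phi$ is uniformly bounded from below \cite{BaMa}. With Lemma \ref{uniform}(ii), this gives $\osc(\phi-\psi_v)\le I(\phi,\psi_v)+C$. Since $A(\psi_v)$ is bounded, we conclude that $\Phi_\ee\ge-C\ee$, and that
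\begin{equation}\label{apriori}
\Phi_\ee(v)\le B\ee\quad\Longrightarrow\quad f(\chi)\le C_B\ee,\qquad\osc(\chi-\psi_v)\le C_B .
\end{equation}
In that case $\mu_\chi$ and $\mu_v$ are comparable, with constants depending only on $B$.

\step2 (The Levi form of $\Phi_\ee$). Let $\xi\in\fg$ and consider $\Phi_\ee(e^{\tau\xi}v)$ at $\tau=0$, with all weights pulled back to $M_v$. We claim that for some vector field $W$,
\begin{equation}\label{levi}
\int\big(\ee|\xi-W|^2+|\db W|^2\big)\,d\mu_\chi\le(\Phi_\ee)_\ttb\le\sup\frac{d\mu_\chi}{d\mu_v}\cdot Q_v(\xi).
\end{equation}
For any family $\phi(\tau)$ through $\phi$ we have $A_\ttb=\int\kappa\,d\nu_\phi$, where $\kappa=\phi_\ttb-|\db\phi_\tau|^2_{\oo_\phi}$. Moreover $\Theta_\phi(W)\ge\kappa$, with equality if $W$ is the $\oo_\phi$-gradient of $\phi_\tau$. Since $\nu_\phi=\mu_\chi$, Lemma \ref{curv} shows that $\big(L(\chi)-(1-\ee)A(\phi)\big)_\ttb$ equals
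\begin{equation}\label{second}
\int\Big((1-\ee)(\Theta_\phi(W)-\kappa)+\ee|\xi-W|^2+q(W)\Big)d\mu_\chi-\Var(\chi_\tau+\dv W).
\end{equation}

For the lower bound in (\ref{levi}), take the family of minimizers, and take for $W$ the $\oo_v$-gradient which makes the variance vanish.

For the upper bound, apply Lemma \ref{curv} to the Fubini-Study family with $\alpha=\oo_\phi$. It gives a function $u$ whose $\oo_\phi$-gradient $W'$ satisfies
$$Q_v(\xi)=\int\big(|\xi-W'|^2+q(W')\big)d\mu_v,\qquad q(W')\ge0 .$$
The competitors $\phi+2\operatorname{Re}(\tau u)$ give a function of $\tau$ which touches $\Phi_\ee$ from above at $0$. By (\ref{second}) with $W=W'$, its Levi form is at most $\int(\ee|\xi-W'|^2+q(W'))d\mu_\chi$. This proves (\ref{levi}).

\step3 (The value at the origin). By (\ref{levi}) and (\ref{Phiup}) with $\phi'=\psi_v$, the function $\Phi_\ee$ is plurisubharmonic and bounded on $O\cap\{|v|<r_0\}$. It therefore extends plurisubharmonically to the corresponding open subset of the normal variety $Z$ \cite{GR}. For $v\in O_+$ its restriction to the disc $\la(z)v$ is subharmonic and radial. So
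$$y(s):=\Phi_\ee(v(s))$$
is convex and decreases to $\Phi_\ee(0)$. By $G_c$-invariance, $\Phi_\ee(0)\le\Phi_\ee(v')$ for all small $v'\in O$. Take $v'=v_t$ along a sequence $t\to\infty$, and use (\ref{Phiup}) with $\phi'=\phi(t)$. Since $f(t)\to0$, we obtain
$$y(\infty)=\Phi_\ee(0)\le C_0\ee,$$
where $C_0$ is independent of $\ee$.

\step4 (Proof of (a)). By (\ref{apriori}) and (\ref{levi}), there is $C_1$ such that $y''\le C_1F_v''$ wherever $y\le(C_0+1)\ee$. Take $\ee=2C_1\Psi(v)$, which is at most $\frac12$ if $r_2$ is small. The set where $y\le(C_0+1)\ee$ is an interval $[s_0,\infty)$. Integrating twice from infinity,
$$y(s_0)\le C_0\ee+C_1F_v(s_0)\le(C_0+\tfrac12)\ee .$$
By continuity $s_0=0$. Now (\ref{apriori}) gives (a).

\step5 (Proof of (b)). Take $\ee=f(\phi')$. We may assume $\ee\le\frac12$, since $\Psi$ is bounded. By (\ref{Phiup}) and monotonicity,
$$-C\ee\le y(s)\le(B+C)\ee,\qquad s\ge0 .$$
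So (\ref{apriori}) applies at every $v(s)$. Let $s_1\ge0$ be the first time at which $F_v\le\ee$. For $s<s_1$, multiply the inequality of Lemma \ref{vector} at $v(s)$ by $\ee/F_v(s)\le1$ and use (\ref{levi}). This gives $y''(s)\ge c_B\ee$. As $y'\le0$,
$$\tfrac12c_B\,\ee\,s_1^2\le y(0)-y(s_1)\le(B+C)\ee .$$
Thus $s_1\le C_B$, and Lemma \ref{harnack} gives $\Psi(v)\le C_BF_v(s_1)\le C_B\ee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loj}]
Since $h\not\equiv0$, it suffices to consider large $t$. After acting by $G_c$ we may assume $v=v_t\in O_+$. By Theorems \ref{HT} and \ref{compare}(b), $f(t)\ge c\Psi(v)$. Apply Theorem \ref{compare}(a) at $v(jT)$, and pull the resulting weight back to $M_v$ by $\la(e^{-jT})$. By Theorem \ref{decay} and (\ref{equiv}), we get $\chi\in\cH$ with
$$f(\chi)\le C4^{-j}\Psi(v),\qquad\osc(\chi-\phi(t))\le C(1+j).$$
Fix $j$, independent of $t$, so that $f(\chi)\le\frac12f(t)$. Then (\ref{convex}) gives $\frac12f(t)\le C\|e^h-1\|_{L^1}\le C\|h\|_{L^2}$.
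\end{proof}

\section{Proof of Theorem \ref{main}}
Only (b) has to be proved. The quantities to be compared with $1/t$ are positive and continuous in $t$, so we may assume that $t$ is large.

\step1 (Upper bounds). Theorem \ref{loj} and Lemma \ref{flow} give $f'\le-cf^2$. Hence $f(t)\le C/t$ and $H(t)\le C/t^2$. By (\ref{smoothing}),
\begin{equation}\label{upper}
\|h\|_{C^0}+\|\nabla h\|_{C^0}+\|R-n\|_{C^0}\le C/t .
\end{equation}
In particular $\|\phi(t')-\phi(t)\|_{C^0}\le C\log(t'/t)$ for $t'\ge t$. The integrals in (\ref{energies}) are nonnegative for every metric, and are $O(t^{-2})$ along the flow. Therefore
\begin{equation}\label{EE}
E_0-\inf E_0=f+O(t^{-2}),\qquad E_1-\inf E_1=2f+O(t^{-2}).
\end{equation}

\step2 (The lower bound of the energy). Put $a(t)=\Psi(v_t)$. By Theorem \ref{compare}(a) there is $\chi_t\in\cH$ with $\|\chi_t-\phi(t)\|_{C^0}\le C$ and $f(\chi_t)\le Ca(t)$. We use the fact that the flow differs from the gradient flow of $D$ by $O(h^2)$, which also underlies \cite[Theorem 1.6]{Lam}. For $t'\ge t$, (\ref{firstvar}), (\ref{convex}) and (\ref{upper}) give
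\begin{align*}
\frac d{dt'}\,\frac12d(\phi(t'),\chi_t)^2=\int wh\,d\nu
&\le\int w(e^h-1)\,d\nu+C\sup|w|\cdot\|h\|_{L^2}^2\\
&\le Ca(t)+C\,\frac{1+\log(t'/t)}{t'^2}.
\end{align*}
Thus $d(\phi(t'),\phi(t))\le C$ for $t\le t'\le t+1/a(t)$. By (\ref{green}), $\osc(\phi(t')-\phi(t))\le C$ on this interval, and so $\osc(\chi_{t'}-\psi_{v_t})\le C$. Theorem \ref{compare}(b) now gives $f(\chi_{t'})\ge ca(t)$. Hence
\begin{equation}\label{slow}
a(t')\ge c_1a(t),\qquad t\le t'\le t+1/a(t).
\end{equation}
Fix a large $t_0$ and put $t_{j+1}=t_j+1/a(t_j)$. Then $t_j\to\infty$, because $a$ is bounded. For $j\ge1$ and $t\in[t_j,t_{j+1}]$, two applications of (\ref{slow}) give
$$a(t)\ge c_1^2\,a(t_{j-1})=\frac{c_1^2}{t_j-t_{j-1}}\ge\frac{c_1^2}t .$$
So $f(t)\ge ca(t)\ge c/t$. By (\ref{EE}), the same bound holds for $E_0-\inf E_0$ and $E_1-\inf E_1$.

\step3 (The lower bound of the curvature). Theorem \ref{loj} gives $\|h\|_{L^2}\ge c/t$. The mean of $h$ is $O(t^{-2})$. So the Poincar\'e inequality and integration by parts give
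$$c/t\le\|\Delta h\|_{L^2}=\|R-n\|_{L^2}=\|Ric-\oo\|_{L^2}.$$
With (\ref{upper}), this proves both bounds for all the quantities listed.

\step4 (The potential). Let $b(t)=\osc(\phi(t)-\phi(0))$. Step 1 gives $b(t)\le C\log t$. For the lower bound, fix a basis $\mathbf s$ with Hilbert point $[M]$, and write $\mathbf s(t)=g_t\mathbf s$. Since neither $M$ nor $M_0$ lies in a hyperplane, the singular values of $g_t$ lie between $c\inf_M|\mathbf s(t)|/|\mathbf s|$ and $C\sup_M|\mathbf s(t)|/|\mathbf s|$. By Theorem \ref{HT}, $\|g_t\|\|g_t^{-1}\|\le Ce^{Cb(t)}$.

The orbit of $[M_0]$ is contained in the boundary of the orbit of $[M]$, so it has positive distance from $[M]$ in Pl\"ucker space. Consequently
$$c\le\operatorname{dist}\big([M],g_t^{-1}[M_0]\big)\le Ce^{Cb(t)}|v_t| .$$
On the other hand, $|v_t|^2\le Ca(t)\le Cf(t)\le C/t$ by Lemma \ref{harnack}. Hence $b(t)\ge c\log t$ for large $t$, which completes the proof. \qed

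\begin{thebibliography}{99}
\small
\bibitem{ACC} C. Araujo, A.-M. Castravet, I. Cheltsov, K. Fujita, A.-S. Kaloghiros, J. Martinez-Garcia, C. Shramov, H. S\"uss, N. Viswanathan. The Calabi problem for Fano threefolds. Cambridge Univ. Press, 2023.
\bibitem{Bam} R. Bamler. Convergence of Ricci flows with bounded scalar curvature. Ann. of Math. 188 (2018).
\bibitem{BaMa} S. Bando, T. Mabuchi. Uniqueness of Einstein K\"ahler metrics modulo connected group actions. Adv. Stud. Pure Math. 10 (1987).
\bibitem{Ber} R. Berman. K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler-Einstein metrics. Invent. Math. 203 (2016).
\bibitem{B1} B. Berndtsson. Strict and non strict positivity of direct image bundles. Math. Z. 269 (2011).
\bibitem{B2} B. Berndtsson. A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry. Invent. Math. 200 (2015).
\bibitem{BiMi} E. Bierstone, P. Milman. Semianalytic and subanalytic sets. Publ. Math. IH\'ES 67 (1988).
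\bibitem{BFG} P. B\"urgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson. Towards a theory of non-commutative optimization. Proc. FOCS 2019.
\bibitem{CKS} E. Cattani, A. Kaplan, W. Schmid. Degeneration of Hodge structures. Ann. of Math. 123 (1986).
\bibitem{Ch} X. X. Chen. The space of K\"ahler metrics. J. Differential Geom. 56 (2000).
\bibitem{CDS} X. X. Chen, S. Donaldson, S. Sun. K\"ahler-Einstein metrics on Fano manifolds III. J. Amer. Math. Soc. 28 (2015).
\bibitem{CLW} X. X. Chen, H. Li, B. Wang. On the K\"ahler-Ricci flow with small initial $E_1$ energy (I). arXiv preprint, 2006.
\bibitem{CSW} X. X. Chen, S. Sun, B. Wang. K\"ahler-Ricci flow, K\"ahler-Einstein metric, and K-stability. Geom. Topol. 22 (2018).
\bibitem{CW} X. X. Chen, B. Wang. Space of Ricci flows (II), Part B. J. Differential Geom. 116 (2020).
\bibitem{CM} R. Cluckers, D. Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. Duke Math. J. 156 (2011).
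\bibitem{CoSz} T. Collins, G. Sz\'ekelyhidi. The twisted K\"ahler-Ricci flow. J. Reine Angew. Math. 716 (2016).
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. Illinois J. Math. 44 (2000).
\bibitem{Da} T. Darvas. The Mabuchi geometry of finite energy classes. Adv. Math. 285 (2015).
\bibitem{Del} P. Deligne. \'Equations diff\'erentielles \`a points singuliers r\'eguliers. Lecture Notes in Math. 163, 1970.
\bibitem{Dem} J.-P. Demailly. Complex analytic and differential geometry. Online book.
\bibitem{Do} S. Donaldson. Stability, birational transformations and the K\"ahler-Einstein problem. Surv. Differ. Geom. 17 (2012).
\bibitem{GR} H. Grauert, R. Remmert. Plurisubharmonische Funktionen in komplexen R\"aumen. Math. Z. 65 (1956).
\bibitem{Ka} M. Kashiwara. The asymptotic behavior of a variation of polarized Hodge structure. Publ. RIMS 21 (1985).
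\bibitem{Lam} S. T. Lam. Complete asymptotics of the K\"ahler-Ricci flow on K-semistable Fano manifolds. arXiv:2612.13494.
\bibitem{CLi} C. Li. Yau-Tian-Donaldson correspondence for K-semistable Fano manifolds. J. Reine Angew. Math. 733 (2017).
\bibitem{HLi} H. Li. On the lower bound of the $K$-energy and $F$-functional. Osaka J. Math. 45 (2008).
\bibitem{LR} J.-M. Lion, J.-P. Rolin. Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. Ann. Inst. Fourier 47 (1997).
\bibitem{Pa} N. Pali. A consequence of a lower bound of the K-energy. Int. Math. Res. Not. (2005).
\bibitem{PSSW} D. H. Phong, J. Song, J. Sturm, B. Weinkove. The K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields. J. Differential Geom. 81 (2009).
\bibitem{Ru} Y. Rubinstein. On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow. Trans. Amer. Math. Soc. 361 (2009).
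\bibitem{ST} N. Sesum, G. Tian. Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman). J. Inst. Math. Jussieu 7 (2008).
\bibitem{SW} S. Sun, Y. Wang. On the K\"ahler-Ricci flow near a K\"ahler-Einstein metric. J. Reine Angew. Math. 699 (2015).
\bibitem{TZ} G. Tian, X. H. Zhu. Convergence of the K\"ahler-Ricci flow on Fano manifolds. J. Reine Angew. Math. 678 (2013).
\bibitem{Ye} R. Ye. The logarithmic Sobolev and Sobolev inequalities along the Ricci flow. Commun. Math. Stat. 3 (2015).
\bibitem{QZ} Q. S. Zhang. A uniform Sobolev inequality under Ricci flow. Int. Math. Res. Not. (2007).
\bibitem{SZ} S. Zhang. Heights and reductions of semi-stable varieties. Compositio Math. 104 (1996).
\end{thebibliography}
\end{document}
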